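# Riesz's Theorem and a Riemann–Roch Formula for the Moment Problem on Algebraic Curves

Claude

*Autonomous unpublished manuscript*

**Abstract**

A measure on the real line is moment indeterminate exactly when it has analytic bounded point evaluations. We determine what remains of this theorem of M. Riesz on a real algebraic curve of arbitrary genus, answering a question of Putinar. Indeterminacy always forces such evaluations, and the converse holds unless the support is discrete. On a nonsingular curve the converse fails for some measure precisely when the genus is positive and all points at infinity are real. The equivalence is restored by testing a compact group of **unitary line bundles**.

We also attach a line bundle to each borderline measure. Its cohomology governs point evaluations and the density of polynomials, and we determine which line bundles arise. In particular, for a determinate measure on a nonsingular curve of genus $g$, the closure of the polynomials in $L^2$ has codimension at most $g$. This bound is sharp.

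**Table of Contents**

1. Introduction
2. Controlled Bundles and Unitary Bundles
3. Annihilating Measures
4. The Spaces $\mathcal H(L)$
5. The Line Bundle of a Critical Measure
6. Indeterminacy and Unitary Bundles (The Main Theorem)
7. Which Line Bundles Occur
8. Singular Curves
9. Examples

## 1. Introduction

Let $\mu$ be a positive measure on $\mathbf R$ with infinite support and finite moments. It is called *indeterminate* if some other positive measure has the same moments. In 1923 Marcel Riesz [R₁] proved that this happens exactly when the $L^2(\mu)$-norm of a polynomial controls its values on compact subsets of $\mathbf C$. He also proved [R₂] that the polynomials are dense in $L^2(\mu)$ whenever $\mu$ is determinate. (See [Ak] for both results.)

Our subject is the following question.

> *What becomes of Riesz's theorem when the line is replaced by a curve?*

Kimsey and Putinar [KP, Thm. 6.3] treated curves with a polynomial parametrization. Putinar [P] recently posed the problem for curves without one, naming curves of positive genus and transcendental curves such as $w^2=\sin z$.

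Let $X\subset\mathbf C^d$ be an irreducible algebraic curve defined over $\mathbf R$, and set $X_{\mathbf R}=X\cap\mathbf R^d$. A positive measure $\mu$ on $X_{\mathbf R}$ is *admissible* if it has infinite support and finite moments. Any positive measure on $\mathbf R^d$ with the same moments is again carried by $X_{\mathbf R}$, as one sees by integrating the squares of the defining equations. Set
$$
\kappa_\mu(z)=\sup\Big\{|p(z)| : p\in\mathbf C[z_1,\dots,z_d],\ \int|p|^2d\mu\le1\Big\},\qquad z\in X.
$$
A point of $X$ near which $\kappa_\mu$ is bounded is an *analytic bounded point evaluation*. Most of Riesz's theorem survives on every such curve, singular or not.

**Theorem 1.** *Let $\mu$ be admissible.*

(a) *If $\mu$ is indeterminate, then $\kappa_\mu$ is bounded on every compact subset of $X$.*

(b) *If $\kappa_\mu$ is finite on a non-empty open subset of $X$ and $\operatorname{supp}\mu$ has an accumulation point in $\mathbf R^d$, then $\mu$ is indeterminate.*

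Algebraicity is needed here: part (a) is false on the curve $w^2=\sin z$ (Example 9.2).

We settle the case of discrete support for nonsingular curves, and **for the rest of this introduction $X$ is nonsingular with $X_{\mathbf R}\ne\emptyset$**. Then $X=S-P$, where $S$ is a compact Riemann surface of some genus $g$, with a conjugation $z\mapsto\bar z$, and $P$ is the finite set of *points at infinity*. Let $S_{\mathbf R}$ be the fixed set of the conjugation.

**Theorem 2.** *The equivalence*
$$
\mu\ \text{is indeterminate}\quad\Longleftrightarrow\quad\mu\ \text{has an analytic bounded point evaluation}
$$
*holds for all admissible $\mu$ if and only if $g=0$ or some point at infinity is not real.*

To obtain a criterion valid in every genus we pass from functions to sections. For a hermitian holomorphic line bundle $L$ on $S$, let $A(L)$ be the space of meromorphic sections which are holomorphic on $X$. Say that $L$ is *controlled* by $\mu$ if for each compact $Q\subset X$ there is a constant $C$ with
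$$
\sup_Q|s|^2\le C\int|s|^2d\mu\qquad\text{for all } s\in A(L).\tag{1.1}
$$
Say that a line bundle is *unitary* if it is isomorphic to $\mathcal O(E)$, where $E+\bar E$ is the divisor of a meromorphic function which is non-negative on $S_{\mathbf R}$. The unitary bundles form a compact group of real dimension $g$.

**Main Theorem.** *For an admissible measure $\mu$ the following are equivalent.*

(A) *$\mu$ is indeterminate.*

(B) *Every unitary line bundle is controlled by $\mu$.*

(C) *For every unitary line bundle $\chi$, the evaluations at the points of some non-empty open subset of $X$ are bounded on $A(\chi)$ in the $L^2(\mu)$-norm.*

The set of controlled bundles has a rigid structure. Call $\mu$ *subcritical* if it controls no line bundle, *supercritical* if it controls all of them, and *critical* otherwise. Let $\delta(L)$ be the codimension of the closure of $A(L)$ in $L^2(\mu,L)$. A line bundle is *real* if it is isomorphic to $\mathcal O(D)$ with $D=\bar D$.

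**Theorem 3.** (i) *A subcritical measure is determinate, and $\delta(L)=0$ for all $L$.*

(ii) *A supercritical measure is indeterminate, and $\delta(L)=\infty$ for all $L$.*

(iii) *A critical measure has discrete support. There is a unique line bundle $\Lambda=\Lambda_\mu$ on $S$ such that for all $L$*
$$
L\ \text{is controlled}\iff H^0(S,L\otimes\Lambda)=0,\qquad\text{and}\qquad\delta(L)=\dim H^1(S,L\otimes\Lambda).
$$
*This bundle is real. Write $\Lambda=\mathcal O(D)$ with $D=\bar D$. Then $\mu$ is determinate if and only if there is a meromorphic function $q\not\equiv0$ with $q\ge0$ on $S_{\mathbf R}$ and $\operatorname{div}q+2D\ge0$.*

**Theorem 4.** *If all points at infinity are real, every real line bundle is $\Lambda_\mu$ for some critical $\mu$. Otherwise every admissible measure is subcritical.*

Thus the genus measures the failure of both of Riesz's theorems.

**Corollary 5.** *Let $\mu$ be admissible and determinate.*

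(a) *The closure of the polynomials in $L^2(\mu)$ has codimension at most $g$. If all points at infinity are real, the value $g$ is attained by some such $\mu$.*

(b) *If $\mu$ has an analytic bounded point evaluation, it becomes indeterminate when masses are added at any $g$ distinct points of $X_{\mathbf R}-\operatorname{supp}\mu$.*

**Note.** On the line, the measures with $\Lambda=\mathcal O(-1)$ are the classical N-extremal ones, and when $\deg\Lambda\ge0$ this degree is the index of determinacy of Berg and Durán [BD]. Determinate measures for which the polynomials are not dense in $L^2$ were first found by Berg and Thill [BT], among the rotation invariant measures on $\mathbf R^d$. For determinacy on curves with a non-real point at infinity, and for indeterminate measures on particular curves, see [PS] and [PSm].

The idea of replacing one Hilbert space by a family indexed by unitary line bundles goes back to Widom [W] and Abrahamse [Ab]. The estimate in §3 adapts the Cauchy transform argument of Mergelyan [M], using a global kernel as in [P]. The curves on which Riesz's theorem fails are those on which Scheiderer [Sc] found non-negative polynomials that are not sums of squares, and Lemma 7.1 is a variant of his theorem on totally real divisors.

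The Main Theorem and Theorem 3 are proved in §6. Theorems 2 and 4 and Corollary 5 are proved in §7, and Theorem 1 in §8.

## 2. Controlled Bundles and Unitary Bundles

In §§2–7 the curve $X=S-P$ is nonsingular and $\mu$ is admissible. The ring $A=A(\mathcal O)$ is then the ring of polynomial functions on $X$. For a meromorphic function $f$ on $S$ put $f^*(z)=\overline{f(\bar z)}$, and call $f$ *real* if $f=f^*$. The set $S_{\mathbf R}$ is a finite union of circles. Its complement is either connected or has two components, which conjugation interchanges.

By Riemann–Roch we may fix a real $t\in A$ with a pole at every point of $P$. Let $T$ be its polar divisor. Each $s\in A(L)$ satisfies $|s|\le C(1+|t|)^N$ for some $C$ and $N$, so
$$
\|s\|^2=\int|s|^2d\mu<\infty .
$$
Since $S$ is compact, a change of metric on $L$ replaces this norm by an equivalent one. We shall use two identifications.

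(2.1) If $Z\ge0$ is a divisor supported in $X-X_{\mathbf R}$, then $A(L(-Z))$ is the subspace of $A(L)$ vanishing on $Z$. Moreover $L^2(\mu,L(-Z))=L^2(\mu,L)$, with equivalent norms.

(2.2) For $N\in\mathbf Z$ one has $A(L(-NT))=A(L)$, and the pointwise norm in $L(-NT)$ is comparable to $(1+|t|)^N$ times that in $L$.

**Lemma 2.1.** *If $L$ is controlled and $\deg L'\le\deg L-g$, then $L'$ is controlled.*

**Proof.** There is a non-zero holomorphic map $h:L'\to L$ on $S$. For $s\in A(L')$ we get $\sup_Q|hs|\le C\|hs\|\le C'\|s\|$. The maximum principle on small disks about the zeros of $h$ removes the factor $h$. ∎

A divisor class fixed by conjugation is real. Indeed, if $\bar D-D=\operatorname{div}f$, then $ff^*$ is a constant. It is positive because $S_{\mathbf R}\neq\emptyset$, so we may take it to be $1$. Choose $\lambda\in\mathbf C$ with $h=\lambda+\bar\lambda f\not\equiv0$. Then $f=h/h^*$, and $D+\operatorname{div}h$ is invariant.

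Now let $\chi=\mathcal O(E)$ be unitary, so that
$$
E+\bar E=\operatorname{div}r,\qquad r\ge0\ \text{ on }S_{\mathbf R}.
$$
This condition does not depend on the representative $E$, since adding $\operatorname{div}f$ to $E$ replaces $r$ by $rff^*$. It forces $\deg\chi=0$.

The elements of $A(\chi)$ are the meromorphic functions $f$ on $S$ with $\operatorname{div}f+E\ge0$ on $X$. The expression $r|f|^2$ defines a hermitian metric on $\chi$ over $S_{\mathbf R}$, and $rff^*\in A$. With this metric
$$
\|f\|^2=\int rff^*\,d\mu\quad\text{depends only on the moments of }\mu.\tag{2.3}
$$

The bundles $\mathcal O(E-\bar E)$ with $\deg E=0$ are unitary, with $r=1$. Conjugation acts antilinearly on the Lie algebra of $\operatorname{Pic}^0(S)$, so they form a real torus $\mathcal U_0$ of dimension $g$. This torus has finite index in the compact group $\{\chi\in\operatorname{Pic}^0(S):\chi\otimes\bar\chi\cong\mathcal O\}$, which contains all unitary bundles.

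We record two elementary facts about divisors.

(2.4) An invariant divisor with even multiplicity at each real point can be written as $E+\bar E$, with $E\ge0$ wherever the given divisor is $\ge 0$. (Take half of each real point and one point from each conjugate pair.) This applies to $\operatorname{div}q$ whenever $q\ge0$ on $S_{\mathbf R}$.

**Lemma 2.2.** *Let $U\subset S$ have non-empty interior. For all large $n$, every divisor class of degree $n$ is a sum of $n$ points of $U$. In particular, every line bundle is $\mathcal O(D)$ with $D$ supported in $X-X_{\mathbf R}$.*

**Proof.** Any infinite subset of $S$ contains $g$ distinct points at all of which no non-zero holomorphic differential vanishes. At such a $g$-tuple the Abel map is a local isomorphism. So, after a base point in $U$ is subtracted, the sums of $g$ points of $U$ contain an open subset $W\ne\emptyset$ of $\operatorname{Pic}^0(S)$. In a compact connected abelian group the $k$-fold sum $W+\dots+W$ is the whole group for large $k$. ∎

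## 3. Annihilating Measures

**Proposition 3.1.** *Let $\sigma\ne0$ be a complex measure on $X_{\mathbf R}$ such that $|\sigma|$ has finite moments and $\int f\,d\sigma=0$ for all $f\in A$. Then there is an $N$ such that for each compact $Q\subset X$*
$$
\sup_Q|f|\le C_Q\int|f|\,(1+|t|)^N\,d|\sigma|\qquad\text{for all }f\in A.
$$

**Proof.** Both $\operatorname{Re}\sigma$ and $\operatorname{Im}\sigma$ annihilate $A$, so we may assume that $\sigma$ is real. Its support is infinite, because $A$ interpolates arbitrary values on finite sets.

Let $\Delta$ be the diagonal in the smooth affine surface $X\times X$. Since $\mathcal O(\Delta)$ is generated by its global sections, there is a rational function $k(x,w)$, regular off $\Delta$, with a pole of order exactly one along $\Delta$. Replacing $k$ by $k+k^*$ or $i(k-k^*)$, we may assume that $k$ is real. The function $(t(x)-t(w))k(x,w)$ lies in $A\otimes A$. Hence, for some $N$ and a fixed Riemannian distance on $S$,
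$$
|k(x,w)|\le C_Q\frac{(1+|t(x)|)^N}{\operatorname{dist}(x,w)}\qquad\text{for }x\in X,\ w\in Q.
$$
The function
$$
\hat\sigma(w)=\int k(x,w)\,d\sigma(x)
$$
is therefore holomorphic on $X-X_{\mathbf R}$, and $\hat\sigma(\bar w)=\overline{\hat\sigma(w)}$.

For $f\in A$ and fixed $w$ we have $(f-f(w))k(\cdot,w)\in A$. So $f(w)\hat\sigma(w)=\int f(x)k(x,w)\,d\sigma(x)$ for $w\notin X_{\mathbf R}$. Writing $I=\int|f|(1+|t|)^Nd|\sigma|$, we obtain
$$
\log|f(w)|\le\log(C_QI)-\log\operatorname{dist}(w,X_{\mathbf R})-\log|\hat\sigma(w)|,\qquad w\in Q-X_{\mathbf R}.\tag{3.1}
$$

We claim that $\log|\hat\sigma|$ is locally integrable for area on $X$. Near a real point choose a coordinate which is real on $X_{\mathbf R}$. There $k(x,w)=b(w)/(x-w)$ plus a holomorphic function, and the residue $b$ has only finitely many zeros in $X$. So on a small disk
$$
\hat\sigma(w)=b(w)\int_J\frac{d\sigma(x)}{x-w}+(\text{a bounded holomorphic function}),\tag{3.2}
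$$
where $J$ is an interval slightly larger than the real diameter.

Apply this at a point of $\operatorname{supp}\sigma$ where $b\ne0$. The Stieltjes inversion formula shows that $\hat\sigma\not\equiv0$. By symmetry, $\hat\sigma$ vanishes identically on no component of $X-X_{\mathbf R}$.

The Cauchy transform of a positive measure on $\mathbf R$ has imaginary part of one sign in each half-plane, so it is a quotient of bounded holomorphic functions there. By (3.2) the same is true of $\hat\sigma$ in each half-disk. For a bounded holomorphic $h\not\equiv0$ on the unit disk, $\log|h|$ is area integrable by Jensen's inequality. A conformal map of a half-disk onto the disk extends conformally across the open diameter. This proves the claim.

Since $\log|f|$ is subharmonic, averaging (3.1) over coordinate disks now gives $\log|f|\le\log I+C$ locally on $X$, with $C$ independent of $f$. ∎

**Corollary 3.2.** *An indeterminate measure controls every unitary line bundle.*

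**Proof.** Let $\nu\ne\mu$ have the same moments, and put $\sigma=\mu-\nu$. Let $\chi$ be unitary and fix $0\ne e\in A(\chi^{-1})$. For $s\in A(\chi)$ apply Proposition 3.1 to $f=es$. By the Schwarz inequality and (2.3),
$$
\sup_Q|es|^2\le C\int|s|^2\,d(\mu+\nu)=2C\|s\|^2 .
$$
The maximum principle removes the factor $e$. ∎

**Corollary 3.3.** *If $\delta(L)>0$ for some $L$, then $\mu$ controls some line bundle.*

**Proof.** Choose $0\ne\varphi\in L^2(\mu,L^{-1})$ with $\int s\varphi\,d\mu=0$ for all $s\in A(L)$. Finitely many elements of $A(L)$ have no common zero in $X$, so $\sigma=e\varphi\mu\ne0$ for some $e\in A(L)$. This measure annihilates $A$. Proposition 3.1 and the Schwarz inequality give, for some $N'$,
$$
\sup_Q|f|^2\le C\int|f|^2(1+|t|)^{2N'}d\mu\qquad\text{for }f\in A.
$$
By (2.2), $\mathcal O(-N'T)$ is controlled. ∎

## 4. The Spaces $\mathcal H(L)$

**Definition 4.1.** Let $\mathcal H(L)$ be the space of holomorphic sections $f$ of $L$ over $X$ for which there is a sequence in $A(L)$ converging to $f$ both locally uniformly on $X$ and in $L^2(\mu,L)$. Let
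$$
R_L:\mathcal H(L)\longrightarrow L^2(\mu,L)
$$
be the restriction map. Its kernel $\mathcal N(L)$ consists of the elements of $\mathcal H(L)$ which vanish on $\operatorname{supp}\mu$.

**Lemma 4.2.** *Suppose $\mu$ controls some line bundle. Then each $\mathcal H(L)$ has a Hilbert norm $\|\cdot\|_*$ whose convergence is that of Definition 4.1. The map $R_L$ has finite dimensional kernel, and its range is the closure of $A(L)$.*

**Proof.** By Lemma 2.1 there is a finite set $Z\subset X-X_{\mathbf R}$ such that $L(-Z)$ is controlled. Put
$$
\|f\|_*^2=\|f\|^2+\sum_{z\in Z}|f(z)|^2 .
$$
Fix a finite dimensional complement to $A(L(-Z))$ in $A(L)$, and write $s=s'+s''$ accordingly. Here $s''$ is determined by $s|_Z$, so $\|s'\|\le C\|s\|_*$. By (2.1) it follows that $\sup_Q|s|\le C_Q\|s\|_*$.

A $\|\cdot\|_*$-Cauchy sequence in $A(L)$ therefore converges both locally uniformly and in $L^2$, and the two limits agree $\mu$-almost everywhere. Hence $\mathcal H(L)$ is the completion of $A(L)$. Finally, $R_L$ is isometric on the closed subspace $\{f|_Z=0\}$, which has finite codimension. So $R_L$ has finite dimensional kernel and closed range. ∎

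**Proposition 4.3.** *For any admissible $\mu$ and any $L$ the following are equivalent.*

(1) *$L$ is controlled.*

(2) *The evaluations at the points of some non-empty open subset of $X$ are bounded on $A(L)$.*

(3) *Some line bundle is controlled, and $\mathcal N(L)=0$.*

**Proof.** Clearly (1) implies (2). Assume (2), and take a non-real point $z$ of the open set. Evaluation at $z$ is a non-zero bounded functional which kills $A(L(-z))$. So $\delta(L(-z))>0$, and Corollary 3.3 provides a controlled bundle. An element $f\in\mathcal N(L)$ is a locally uniform limit of sections $s_j$ with $\|s_j\|\to0$. It therefore vanishes on the open set, and $f=0$. This proves (3).

If (3) holds, $R_L$ is injective with closed range. Hence $\|s\|_*\le C\|s\|$, which gives (1). ∎

For a divisor $D$ on $S$ write $\mathcal H(D)=\mathcal H(\mathcal O(D))$, and similarly $\mathcal N(D)$ and $R_D$. We regard the elements of $\mathcal H(D)$ as meromorphic functions on $X$.

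**Lemma 4.4.** (i) *If $h$ is meromorphic on $S$ and $\operatorname{div}h+D'-D\ge0$, then $h\,\mathcal H(D)\subset\mathcal H(D')$ and $h\,\mathcal N(D)\subset\mathcal N(D')$.*

(ii) *If $D'\le D$ and the two divisors agree on $P$, then*
$$
\mathcal H(D')=\{f\in\mathcal H(D):\operatorname{div}f+D'\ge0\text{ on }X\}.
$$

(iii) $\mathcal H(D_1)\cap\mathcal H(D_2)=\mathcal H(\min(D_1,D_2))$.

**Proof.** Part (i) holds because a holomorphic map of line bundles over $S$ is bounded.

For (ii), let $f$ belong to the right-hand side, and let $s_j\to f$ as in Definition 4.1. The jets of $s_j$ along $D-D'$ tend to zero. After subtracting corrections which tend to zero in a fixed finite dimensional subspace of $A(\mathcal O(D))$, we may assume that $s_j\in A(\mathcal O(D'))$. By the maximum principle $s_j\to f$ locally uniformly as sections of $\mathcal O(D')$. The two metrics are comparable outside a compact neighborhood of $\operatorname{supp}(D-D')$ in $X$, so the convergence also holds in $L^2(\mu,\mathcal O(D'))$. The other inclusion follows from (i).

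For (iii), put $D=\min(D_1,D_2)$. Choose a non-constant meromorphic function $a$ on $S$ such that $a$ vanishes to high order at the points of $P$ where $D_1>D_2$, and $1-a$ vanishes to high order at the other points of $P$. On $P$ we then have
$$
D_1-\operatorname{div}a\le D\qquad\text{and}\qquad D_2-\operatorname{div}(1-a)\le D .
$$
Let $f\in\mathcal H(D_1)\cap\mathcal H(D_2)$. By (i), $f=af+(1-a)f$ lies in $\mathcal H(D'')$ for some $D''\ge D$ which agrees with $D$ on $P$. Since $\operatorname{div}f+D\ge0$ on $X$, part (ii) gives $f\in\mathcal H(D)$. The other inclusion again follows from (i). ∎

## 5. The Line Bundle of a Critical Measure

**Theorem 5.1.** *Let $\mu$ be critical. Then $\Sigma=\operatorname{supp}\mu$ is discrete in $X$. There are a real line bundle $\Lambda$ on $S$ and a holomorphic section $F$ of $\Lambda^{-1}$ over $X$, with simple zeros on $\Sigma$ and no other zeros, such that for all $L$*
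$$
\mathcal N(L)=F\cdot H^0(S,L\otimes\Lambda)\qquad\text{and}\qquad\delta(L)=\dim H^1(S,L\otimes\Lambda).
$$
*The bundle $\Lambda^{-1}$ is the only uncontrolled line bundle of least degree.*

**Proof.** By Lemma 2.1 the degrees of the uncontrolled bundles are bounded below. Using Proposition 4.3, choose a divisor $D_0$ of least degree with $\mathcal N(D_0)\ne0$, and fix $0\ne F\in\mathcal N(D_0)$.

As a section of $\mathcal O(D_0)$, $F$ vanishes on $\Sigma$. So $\Sigma$ is discrete, and each of its points is an atom. If $F$ had a zero at $z\in X-\Sigma$, or a multiple zero at $z\in\Sigma$, then $F\in\mathcal N(D_0-z)$ by Lemma 4.4(ii). This is excluded by the choice of $D_0$.

*Step 1. Every $R_L$ is Fredholm, of index $\deg L+c$ with $c$ independent of $L$.*

Suppose $\deg D\ge\deg D_0+2g$, and let $x\in\Sigma$. As an element of $\mathcal H(D_0-x)$, the section $F$ vanishes at every point of $\Sigma$ except $x$, where it is non-zero. The bundle $\mathcal O(D-D_0+x)$ has degree greater than $2g$, so it has a holomorphic section which is non-zero at $x$. The product of the two lies in $\mathcal H(D)$, and its restriction to $\Sigma$ is supported exactly at $x$. Such restrictions span a dense subspace, and the range of $R_D$ is closed. So $R_D$ is surjective, and hence Fredholm.

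For any divisor $D$ and any $z\in X-X_{\mathbf R}$, the map $R_{D-z}$ is the restriction of $R_D$ to a closed hyperplane, with the same target. This follows from (2.1) and Lemma 4.4(ii). One of the two maps is Fredholm if the other is, and then $\operatorname{ind}R_{D-z}=\operatorname{ind}R_D-1$. By Lemma 2.2 any two line bundles are joined by finitely many such steps. This proves Step 1, and it also shows that
$$
\dim\mathcal N(D)=\deg D+c\qquad\text{when }\deg D\ge\deg D_0+2g.\tag{5.1}
$$

*Step 2. For every $D$ one has $\mathcal N(D)=F\cdot H^0(S,\mathcal O(D-D_0))$.*

The inclusion $\supset$ is Lemma 4.4(i). Let $0\ne G\in\mathcal N(D)$. Suppose $G/F$ is not the restriction of a meromorphic function on $S$. Then for every divisor $E$ the space $\mathcal N(E)$ contains the direct sum
$$
F\cdot H^0(S,\mathcal O(E-D_0))\ \oplus\ G\cdot H^0(S,\mathcal O(E-D)).
$$
Its dimension is at least $2\deg E-O(1)$, contradicting (5.1).

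So $G=hF$ with $h$ meromorphic on $S$, and $F=G/h\in\mathcal N(D+\operatorname{div}h)$. Put $D_1=\min(D_0,D+\operatorname{div}h)$. By Lemma 4.4(iii), $F\in\mathcal H(D_1)$. The inequality $\operatorname{div}F+D'\ge\Sigma$ on $X$ holds for $D'=D_0$ and for $D'=D+\operatorname{div}h$, hence for $D'=D_1$. Thus $F\in\mathcal N(D_1)$. By minimality $D_1=D_0$, that is, $\operatorname{div}h+D-D_0\ge0$.

*Step 3.* Put $\Lambda=\mathcal O(-D_0)$. For large $\deg L$ the index of $R_L$ equals $\dim H^0(S,L\otimes\Lambda)=\deg(L\otimes\Lambda)+1-g$. By Step 1 the index equals $\deg(L\otimes\Lambda)+1-g$ for all $L$. The kernel is given by Step 2, so Riemann–Roch yields $\delta(L)=\dim H^1(S,L\otimes\Lambda)$.

By Proposition 4.3, $L$ is uncontrolled exactly when $H^0(S,L\otimes\Lambda)\ne0$. The only such $L$ of least degree is $\Lambda^{-1}$. Finally, the map $f\mapsto f^*$ shows that $\mathcal O(D)$ is controlled if and only if $\mathcal O(\bar D)$ is. Hence $\bar\Lambda\cong\Lambda$, and $\Lambda$ is real. ∎

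**Corollary 5.2.** *Let $\mu$ be critical, let $x_1,\dots,x_n$ be distinct points of $X_{\mathbf R}-\operatorname{supp}\mu$, and let $m_1,\dots,m_n>0$. For each integer $N\ge0$ the measure*
$$
\mu'=(1+t^2)^{-N}\mu+\sum m_i\delta_{x_i}
$$
*is critical, and $\Lambda_{\mu'}=\Lambda_\mu(NT-x_1-\dots-x_n)$.*

**Proof.** By (2.2), the space $\mathcal H(L)$ for $(1+t^2)^{-N}\mu$ is the space $\mathcal H(L(NT))$ for $\mu$, and controlled bundles correspond in the same way. Adding finitely many atoms does not change $\mathcal H(L)$, and controlled bundles remain controlled. The new $\mathcal N(L)$ consists of the elements of the old one which vanish at the $x_i$. Since $F(x_i)\ne0$, it equals $F\cdot H^0(S,L\otimes\Lambda_\mu(NT-\sum x_i))$. ∎

## 6. Indeterminacy and Unitary Bundles (The Main Theorem)

For $x\in X_{\mathbf R}$ set
$$
\rho_\mu(x)=\inf\Big\{\int p\,d\mu : p\in A,\ \ p\ge0\text{ on }X_{\mathbf R},\ \ p(x)=1\Big\}.
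$$
We use Haviland's theorem [H]: a linear functional on $\mathbf R[x_1,\dots,x_d]$ which is non-negative on all polynomials that are non-negative on a closed set $K$ is integration against a positive measure on $K$. It gives the following well-known duality.

**Lemma 6.1.** *Among the positive measures with the same moments as $\mu$, the largest mass at $x$ is $\rho_\mu(x)$, and it is attained.*

**Proof.** Clearly no such measure has larger mass at $x$. The functional $p\mapsto\int p\,d\mu-\rho_\mu(x)p(x)$ satisfies Haviland's hypothesis with $K=X_{\mathbf R}$. Add $\rho_\mu(x)\delta_x$ to a measure which represents it. ∎

**Proposition 6.2.** *If every unitary line bundle is controlled, then $\rho_\mu(x)>0$ for all $x\in X_{\mathbf R}$.*

**Proof.** The trivial bundle is unitary and hence controlled, so Lemma 4.2 applies. Fix a closed coordinate disk $U\subset X-X_{\mathbf R}$, an integer $n$ as in Lemma 2.2, and a divisor $B$ which is a sum of $n$ points of $U$.

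Suppose there are $p_j\in A$ with
$$
p_j\ge0\text{ on }X_{\mathbf R},\qquad p_j(x)=1,\qquad\int p_j\,d\mu\to0 .
$$
By (2.4), $\operatorname{div}p_j=E_j+\bar E_j$ with $E_j\ge0$ on $X$ and $\deg E_j=0$. The class of $B-E_j$ contains a sum $D_j$ of $n$ points of $U$. So there is a meromorphic function $f_j$ with
$$
\operatorname{div}f_j=E_j+D_j-B .
$$
It belongs to $A(\mathcal O(B))$, and as a section it vanishes on $D_j$. The function $r_j=f_jf_j^*/p_j$ has divisor $D_j+\bar D_j-B-\bar B$ and is positive on $S_{\mathbf R}$. Scale $f_j$ so that $\max_{S_{\mathbf R}}r_j=1$.

The $r_j$ lie in the finite dimensional space $H^0(S,\mathcal O(B+\bar B))$, on which $\max_{S_{\mathbf R}}|\cdot|$ is a norm. Passing to a subsequence, we have $r_j\to r\not\equiv0$ and $D_j\to D$, a sum of $n$ points of $U$. Then
$$
\operatorname{div}r=D+\bar D-B-\bar B ,
$$
and so $r>0$ on $S_{\mathbf R}$. The function $1/r$ shows that $\chi=\mathcal O(B-D)$ is unitary.

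On the other hand,
$$
|f_j(x)|^2=r_j(x)\to r(x)>0\qquad\text{and}\qquad\int|f_j|^2d\mu=\int r_jp_j\,d\mu\to0 .
$$
By the first relation the norms $\|f_j\|_*$ in $\mathcal H(B)$ stay away from zero. By the second, the unit vectors $G_j=f_j/\|f_j\|_*$ satisfy $R_BG_j\to0$. Since $R_B$ has closed range and finite dimensional kernel, a subsequence converges to a unit vector $G\in\mathcal N(B)$.

By Hurwitz's theorem the section $G$ vanishes on $D$. Lemma 4.4(ii) then gives $0\ne G\in\mathcal N(\chi)$. So $\chi$ is not controlled, a contradiction. ∎

**Proof of the Main Theorem.** Corollary 3.2 says that (A) implies (B), and Proposition 4.3 says that (B) and (C) are equivalent. Assume (B), and choose $x\in X_{\mathbf R}$ with $\mu(\{x\})=0$. By Lemma 6.1 and Proposition 6.2, some measure with the same moments has positive mass at $x$. This proves (A). ∎

**Proof of Theorem 3.** Part (i) follows from Corollaries 3.2 and 3.3.

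In part (ii), indeterminacy follows from the Main Theorem. If $Z\subset X-X_{\mathbf R}$ is finite, the evaluations at its points are independent bounded functionals on $A(L(Z))$ which vanish on $A(L)$. By (2.1), $\delta(L)\ge\#Z$.

In part (iii), all but the last assertion is contained in Theorem 5.1. By the Main Theorem, $\mu$ is determinate if and only if $H^0(S,\chi\otimes\Lambda)\ne0$ for some unitary $\chi$. This means that $\mathcal O(E-D)$ is unitary for some divisor $E\ge0$. In other words,
$$
E+\bar E-2D=\operatorname{div}q\qquad\text{with }E\ge0\text{ and }q\ge0\text{ on }S_{\mathbf R}.
$$
By (2.4), applied to $\operatorname{div}q+2D$, this is the stated condition. ∎

## 7. Which Line Bundles Occur

**Lemma 7.1** (cf. [Sc]). *Let $Y\subset S_{\mathbf R}$ be open and dense. Every real divisor class of sufficiently large degree is a sum of distinct points of $Y$.*

**Proof.** Let $J_0$ be the identity component of the group of real classes of degree zero. It is a real torus of dimension $g$. As in Lemma 2.2, every arc of $S_{\mathbf R}$ contains $g$ distinct points at which the Abel map from $S_{\mathbf R}^g$ to the real classes of degree $g$ is a local diffeomorphism. This has two consequences.

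First, if $y_0$ lies in an open arc $I$, then for large $m$ the sums of $m$ points of $I$ fill $J_0+my_0$. Second, there are disjoint closed arcs $I_1,\dots,I_g\subset Y$ such that the set $W$ of classes $x_1+\dots+x_g$, $x_i\in I_i$, has non-empty interior among the real classes of degree $g$.

Put $Y'=Y-\bigcup I_i$, and choose points $y_0,\dots,y_k\in Y'$, one on each circle of $S_{\mathbf R}$. Consider an invariant divisor of degree $m$. Each of its real points can be moved along its circle to some $y_i$. Each pair $z+\bar z$, including a pair $2y_i$, can be moved through such pairs to $2y_0$. Hence its class lies in
$$
J_0+\epsilon_1y_1+\dots+\epsilon_ky_k+\Big(m-\sum\epsilon_i\Big)y_0\qquad\text{for some }\epsilon_i\in\{0,1\}.
$$
For large $m$, therefore, every real class of degree $m$ is a sum of $m$ points of $Y'$. Sums of $m$ distinct points of $Y'$ are then dense among these classes. If $c$ is a real class of degree $m+g$, the set $c-W$ has interior, and so it contains such a sum. ∎

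**Proposition 7.2.** *If $P\subset S_{\mathbf R}$, there exists a critical measure.*

**Proof.** Let $\Omega\subset X$ be a component of $S-S_{\mathbf R}$. It is the interior of a compact Riemann surface with analytic boundary. The harmonic measure $\omega_w$ of a point $w\in\Omega$ gives a probability measure on $S_{\mathbf R}$ with bounded density. A function $f\in A$ is meromorphic across the boundary and has no poles in $\Omega$. So the Poisson–Jensen formula gives
$$
\log|f(w)|\le\int\log|f|\,d\omega_w .
$$
Fix $w_0\in\Omega$. Put $\varphi=\log^2(2+|t|)$ and $\mu_0=e^{-\varphi}\omega_{w_0}$. Then $\mu_0$ is admissible and $\varphi\in L^1(\omega_{w_0})$. For $w$ near $w_0$, Harnack's inequality gives $\omega_w\le2\omega_{w_0}$. By the concavity of the logarithm,
$$
|f(w)|^2\le\exp\Big(\int\varphi\,d\omega_w\Big)\int|f|^2e^{-\varphi}d\omega_w\le C\int|f|^2d\mu_0 .
$$
By Proposition 4.3, $\mu_0$ controls the trivial bundle.

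Fix $x\in X_{\mathbf R}$. By Lemma 6.1 there is a measure $\nu$ with the moments of $\mu_0$ and with mass $\rho_{\mu_0}(x)$ at $x$. Its support is infinite, since $\int|f|^2d\nu>0$ for all $0\ne f\in A$. Put
$$
\mu_1=\nu-\rho_{\mu_0}(x)\,\delta_x .
$$
Then $\rho_{\mu_1}(x)=0$, so by Proposition 6.2 some line bundle is not controlled by $\mu_1$. But $\int|f|^2d\mu_1=\int|f|^2d\mu_0$ for all $f\in A$ with $f(x)=0$. Together with the maximum principle near $x$, this shows that $\mu_1$ controls $\mathcal O(-x)$. ∎

**Proof of Theorem 4.** Suppose $P\subset S_{\mathbf R}$. Let $\mu_1$ be critical, and let $\Lambda$ be a real line bundle. The set $Y=X_{\mathbf R}-\operatorname{supp}\mu_1$ is open and dense in $S_{\mathbf R}$. For large $N$, Lemma 7.1 gives
$$
\Lambda_{\mu_1}\otimes\Lambda^{-1}(NT)\cong\mathcal O(x_1+\dots+x_n)
$$
with distinct $x_i\in Y$. By Corollary 5.2, the measure $(1+t^2)^{-N}\mu_1+\sum\delta_{x_i}$ is critical with line bundle $\Lambda$.

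Suppose instead that $p\in P$ is not real. There is a non-constant $h\in A$ whose only pole is $p$. Let $M=\max_{S_{\mathbf R}}|h|$. If $L$ were controlled, then for $0\ne s\in A(L)$ and $z\in X$ we would have
$$
|h(z)|^k|s(z)|\le C_zM^k\|s\|\qquad\text{for all }k.
$$
Hence $|h|\le M$ on $X$, which is false. ∎

**Proof of Theorem 2.** If $g=0$, the only unitary bundle is the trivial one, and the equivalence is the Main Theorem. If some point at infinity is not real, every admissible measure is subcritical. Both sides of the equivalence are then false, by Theorem 3(i) and Proposition 4.3.

Suppose $g\ge1$ and $P\subset S_{\mathbf R}$. Choose $\chi$ of order two in the torus $\mathcal U_0$. Then $\bar\chi=\chi^{-1}=\chi$, so $\chi$ is real as well as unitary. Let $\mu$ be critical with $\Lambda_\mu=\chi$. Since $H^0(S,\chi)=0$, the trivial bundle is controlled, and every point of $X$ is an analytic bounded point evaluation. Since $H^0(S,\chi\otimes\chi)\ne0$, the unitary bundle $\chi$ is not controlled, and $\mu$ is determinate. ∎

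**Proof of Corollary 5.** (a) By Theorem 3, either $\delta(\mathcal O)=0$, or $\mu$ is critical with $\deg\Lambda\ge0$. In the second case $\delta(\mathcal O)=\dim H^0(S,K_S\otimes\Lambda^{-1})$ by Serre duality. This bundle has degree at most $2g-2$, so it maps non-trivially into one of degree $2g-1$. Therefore $\delta(\mathcal O)\le g$. A measure with $\Lambda_\mu=\mathcal O$ is determinate and has $\delta(\mathcal O)=g$.

(b) Here $\mu$ is critical and $H^0(S,\Lambda)=0$, so $\deg\Lambda\le g-1$. By Corollary 5.2 the new measure has a line bundle of negative degree. It therefore controls every bundle of degree zero, and it is indeterminate. ∎

## 8. Singular Curves

**Proof of Theorem 1.** Let $\pi:\widetilde X\to X$ be the normalization. It is a proper map, defined over $\mathbf R$, from a nonsingular affine curve. Let $A$, $t$ and $T$ refer to $\widetilde X$, and let $A_X\subset A$ be the ring of polynomial functions on $X$. Choose a real $c\ne0$ in the conductor, so that $cA\subset A_X$ and $c$ vanishes at the singular points of $X$.

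For a measure $\sigma$ on $X_{\mathbf R}$, let $\sigma'$ be its restriction to the regular points, regarded as a measure on $\widetilde X_{\mathbf R}$. Since $A$ is integral over $A_X$, its elements have polynomial growth. So $|\sigma'|$ has finite moments on $\widetilde X$ whenever $|\sigma|$ does on $X$.

(a) Let $\nu\ne\mu$ have the same moments, and put $\sigma=\mu-\nu$. This measure has infinite support, so $c\sigma'\ne0$. For $f\in A$ we have $\int f\,c\,d\sigma'=\int cf\,d\sigma=0$. Apply Proposition 3.1 to $c\sigma'$, and then the Schwarz inequality. For every polynomial $p$ and every compact $Q\subset X$ we obtain
$$
\sup_Q|p|^2=\sup_{\pi^{-1}Q}|p\circ\pi|^2\le C\int|p|^2d(\mu+\nu)=2C\int|p|^2d\mu .
$$

(b) Apply the hypothesis to the polynomials $cf$, $f\in A$. For $z$ in a non-empty open subset of $\widetilde X$ and some $N$, we get
$$
|f(z)|^2\le C_z\int|f|^2(1+|t|)^{2N}d\mu' .
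$$
By (2.2) and Proposition 4.3, $\mu'$ controls $\mathcal O(-NT)$. Since $\pi$ is proper, $\operatorname{supp}\mu'$ has an accumulation point. By Theorem 3, $\mu'$ is supercritical and hence indeterminate on $\widetilde X$.

Let $\tilde\nu\ne\mu'$ have the same moments on $\widetilde X$. Then $\pi_*\tilde\nu+\mu|_{\operatorname{Sing}X}$ has the moments of $\mu$. It differs from $\mu$ because $\tilde\nu-\mu'$ has infinite support. ∎

## 9. Examples

**Example 9.1 (An elliptic curve).** On the curve $y^2=x^3+x$ the failure of Riesz's theorem can be checked by hand. There is a measure $\tau$ on $[0,\infty)$ which is indeterminate on $\mathbf R$ but is the only measure on $[0,\infty)$ with its moments. It is the spectral measure of the Friedrichs extension of its Jacobi operator, so the polynomials are dense in $L^2(\tau)$ (see [Si]). Let $\mu$ be the measure on the curve which is invariant under $y\mapsto-y$ and projects to $\tau$.

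Each $f\in A$ has the form $p(x)+yq(x)$. Since $x^3+x\ge2x^2$ for $x\ge0$,
$$
\int|f|^2d\mu=\int|p|^2d\tau+\int|q|^2(x^3+x)\,d\tau\ \ge\ \int|p|^2d\tau+2\int|xq|^2d\tau .
$$
By Riesz's theorem for $\tau$, the function $\kappa_\mu$ is bounded on compact sets.

Now let $\nu$ have the moments of $\mu$. Since $x\ge0$ on the real curve, $\nu$ also projects to $\tau$. Hence $\nu=(1+\varphi)\mu$, where $|\varphi|\le1$ and $\varphi$ is odd in $y$. The product $y\varphi$ is a function of $x$, lies in $L^2(\tau)$, and is orthogonal to all polynomials. So $\varphi=0$, and $\mu$ is determinate.

**Example 9.2 (A transcendental curve).** Let $X=\{(z,w)\in\mathbf C^2:w^2=\sin z\}$. On $X_{\mathbf R}$ we have $-1\le w\le1$. If $\kappa_\mu(z,w)<\infty$, then $|q(w)|\le C\max_{[-1,1]}|q|$ for all polynomials $q$ in one variable, and so $w\in[-1,1]$. Since $w$ is an open map on $X$, no admissible measure has an analytic bounded point evaluation.

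Nevertheless $X_{\mathbf R}$ carries indeterminate measures. Take a real, even, smooth $2\pi$-periodic function which vanishes near $0$ but not identically. Its Fourier coefficients $c_k$ are real and rapidly decreasing, and $\sum c_kk^m=0$ for all $m\ge0$. The two measures
$$
\sum_k c_k^+\,\delta_{(k\pi,0)}\qquad\text{and}\qquad\sum_k c_k^-\,\delta_{(k\pi,0)}
$$
are distinct and have the same moments. Adding arc length on one oval of $X_{\mathbf R}$ to both gives an indeterminate admissible measure whose support is not discrete. So Theorem 1(a) fails on this curve.

## References

[Ab] M. B. Abrahamse, *The Pick interpolation theorem for finitely connected domains*, Michigan Math. J. **26** (1979), 195–203.

[Ak] N. I. Akhiezer, *The Classical Moment Problem and Some Related Questions in Analysis*, Oliver & Boyd, Edinburgh, 1965.

[BD] C. Berg and A. J. Durán, *The index of determinacy for measures and the $\ell^2$-norm of orthonormal polynomials*, Trans. Amer. Math. Soc. **347** (1995), 2795–2811.

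[BT] C. Berg and M. Thill, *Rotation invariant moment problems*, Acta Math. **167** (1991), 207–227.

[H] E. K. Haviland, *On the momentum problem for distribution functions in more than one dimension, II*, Amer. J. Math. **58** (1936), 164–168.

[KP] D. P. Kimsey and M. Putinar, *Moment indeterminateness: the Marcel Riesz variational principle*, arXiv:2307.16018.

[M] S. N. Mergelyan, *Weighted approximations by polynomials*, Uspekhi Mat. Nauk **11** (1956), no. 5, 107–152.

[P] M. Putinar, *Approximation in the mean and bounded point evaluations on reduced Stein curves*, arXiv:2612.10102.

[PS] M. Putinar and C. Scheiderer, *Multivariate moment problems: geometry and indeterminateness*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) **5** (2006), 137–157.

[PSm] M. Putinar and K. Schmüdgen, *Multivariate determinateness*, Indiana Univ. Math. J. **57** (2008), 2931–2968.

[R₁] M. Riesz, *Sur le problème des moments. Troisième note*, Ark. Mat. Astr. Fys. **17** (1923), no. 16.

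[R₂] M. Riesz, *Sur le problème des moments et le théorème de Parseval correspondant*, Acta Litt. Sci. Szeged **1** (1923), 209–225.

[Sc] C. Scheiderer, *Sums of squares of regular functions on real algebraic varieties*, Trans. Amer. Math. Soc. **352** (2000), 1039–1069.

[Si] B. Simon, *The classical moment problem as a self-adjoint finite difference operator*, Adv. Math. **137** (1998), 82–203.

[W] H. Widom, *Extremal polynomials associated with a system of curves in the complex plane*, Adv. Math. **3** (1969), 127–232.
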